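\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Coniveau and the Abel--Jacobi map on very general abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{conv}{Conventions}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}
\addtocounter{section}{-1}

\begin{abstract}
On a very general principally polarized abelian variety of dimension $g$,
we show that Walker's Abel--Jacobi map in codimension $k$ agrees with that
of Griffiths if and only if $k\in\{1,2,g\}$ or $g\le 4$. In all other
cases the Griffiths map is not universal among regular homomorphisms, so
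Murre's question has a negative answer for abelian varieties. The proof
uses a specialization argument for the integral coniveau filtration and,
in dimension four, the geometry of the theta divisor.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the Abel--Jacobi map on algebraically trivial
cycles of a very general abelian variety, without neglecting torsion. The
problem is governed by the coniveau filtration on integral cohomology, and
most of our work concerns this filtration.

Let $X$ be a smooth projective variety and let
$\psi:CH^k(X)_{\alg}\to J^k_a(X)$ be the Abel--Jacobi map onto the
algebraic part of the intermediate Jacobian. For divisors and for zero
cycles, $\psi$ is universal among regular homomorphisms to abelian
varieties. Murre \cite{murre} proved the same for $k=2$ and raised the
question for arbitrary $k$. Walker \cite{walker} found that $\psi$ always
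lifts through a canonical isogeny $J^k_W(X)\to J^k_a(X)$, which must be an
isomorphism if $\psi$ is universal. Building on \cite{suzuki-remark},
Ottem and Suzuki \cite{os} showed that this isogeny can be non-trivial.
Their example is the product of an elliptic curve and a threefold fibred
in Enriques surfaces. To our knowledge the question has remained open for
abelian varieties.

Our main result, Theorem \ref{thm:walker}, decides when Walker's isogeny
is trivial for a very general principally polarized abelian variety
$(A,\Theta)$, in every dimension $g$ and codimension $k$. Both Jacobians
are isomorphic to $\Pic^0(A)$ and the isogeny is multiplication by an
integer $w_k(g)$. We prove that $w_k(g)=1$ exactly when
$k\in\{1,2,g\}$ or $g\le4$. We also find that $w_3(g)=2$ for $g\ge5$,
that $w_4(g)=6$ for $g\ge7$, and that for one-cycles $w_{g-1}(g)$ is
divisible by every prime $p\le(g-1)/2$, so that it grows at least
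exponentially with $g$. The cycles which $\psi$ fails to see are explicit
(Corollary \ref{cor:torsion}). For instance, if $g\ge5$ and
$P\in\Pic^0(A)$ has order two, then $\Theta^2\cdot P$ has trivial
Abel--Jacobi class and non-trivial image under a regular homomorphism.
Torsion cycles with trivial Abel--Jacobi class on products with a very
general elliptic curve go back to Schoen \cite{schoen}.

The kernel of Walker's isogeny is the torsion subgroup of
$H^{2k-1}(A,\Z)/N^{k-1}$. In Theorem \ref{thm:coniveau} we determine, more
generally, the pairs $(n,c)$ for which $H^n(A,\Z)/N^c$ has torsion. The
answer is complete for $g\le5$. For $g\ge6$ it leaves out the single pair
$(g+1,2)$, where we show that there is no torsion if the generalized Hodge
conjecture holds for $\Theta$. We do not compute $w_k(g)$ for all $k$ and
$g$.

The case $n=2c$ is the integral Hodge conjecture. Its failure on $A$ is
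due to Engel, de Gaay Fortman and Schreieder \cite{egfs}, with a
quantitative refinement by Engel and Schreieder \cite{es}. These deep
results are the source of all our non-vanishing statements. We reduce to
them by splitting off an elliptic curve and integrating over its vanishing
cycle. This idea is Gabber's \cite{gabber}, who used it in coniveau one
with finite coefficients. It was applied to the integral Hodge conjecture
in \cite{bo,ct}, and products with a very general elliptic curve were
applied to Murre's question in \cite{suzuki-remark}. Section
\ref{sec:spec} gives a topological version which is valid with integer
coefficients and in every coniveau. The exceptional pair $(g+1,2)$ needs a
different argument, based on the work of Izadi and van Straten \cite{ivs}
and of Izadi, Tam\'as and Wang \cite{itw} on the cohomology of $\Theta$.

\begin{conv}
We work over $\C$. Cohomology has integer coefficients unless others are
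shown, and Tate twists are omitted. A \emph{very general} point is one
chosen outside a suitable countable union of proper closed subvarieties.
For a principally polarized abelian variety (ppav) $(A,\Theta)$ we write
$\theta=[\Theta]$ and $\theta_c=\theta^c/c!\in H^{2c}(A)$. A basis
$e_1,f_1,\dots,e_g,f_g$ of $H^1(A)$ is \emph{symplectic} if
$\theta=\sum e_if_i$.
\end{conv}

\section{Coniveau, Walker's Jacobian and minimal classes}

We collect here the definitions and the results from the literature on
which the later sections depend.

\subsection{Preliminaries}
Let $X$ be smooth and projective. The subgroup $N^cH^n(X)$ consists of the
classes which vanish on the complement of some closed algebraic subset of
codimension at least $c$. It is zero for $n<2c$, and $N^cH^{2c}(X)$ is the
group of classes of algebraic cycles. Cup product with any class preserves
$N^c$, and the Gysin map of a smooth divisor sends $N^c$ to $N^{c+1}$. The
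same definition with rational coefficients gives
$N^cH^n(X,\Q)=N^cH^n(X)\otimes\Q$. This is a sub-Hodge structure, all of
whose Hodge types $(a,b)$ satisfy $a,b\ge c$. Put
\[
T^{n,c}(X):=\big(H^n(X)/N^cH^n(X)\big)_{\mathrm{tors}}.
\]
An integral class gives an element of $T^{n,c}(X)$ precisely when its
rational image lies in $N^cH^n(X,\Q)$.

\begin{lem}\label{lem:trivial}
$T^{n,c}(X)=0$ if $c\le1$ or if $n\ge\dim X+c$.
\end{lem}

\begin{proof}
There is nothing to prove for $c=0$. The group $H^n(X)/N^1$ injects into
the generic stalk of the Zariski sheaf $\mathcal H^n(\Z)$. This sheaf is
torsion free, as a consequence of the Bloch--Kato conjecture proved by
Rost and Voevodsky; see \cite[Th\'eor\`eme 3.1]{ctv}. Finally, the
complement of the intersection of $c$ general hyperplane sections is a
union of $c$ affine open sets. It has no cohomology in degrees
$n\ge\dim X+c$, so in these degrees $N^cH^n(X)=H^n(X)$.
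\end{proof}

\subsection{Walker's Jacobian}
A homomorphism $\phi$ from $CH^k(X)_{\alg}$ to an abelian variety is
\emph{regular} if $s\mapsto\phi(\Gamma_s-\Gamma_{s_0})$ is a morphism for
every smooth connected projective variety $S$, every $s_0\in S$ and every
$\Gamma\in CH^k(S\times X)$. It is \emph{universal} if every regular
homomorphism factors uniquely through it.

Assume for simplicity that $H^{2k-1}(X)$ is torsion free. Let
$\Lambda=N^{k-1}H^{2k-1}(X)$ and $V=\Lambda\otimes\mathbb R$. The Hodge
structure on $\Lambda$ has level one, and it makes
\[
J_W^k(X)=V/\Lambda,\qquad J^k_a(X)=V\big/\big(V\cap H^{2k-1}(X)\big)
\]
into abelian varieties. The second is the image of $CH^k(X)_{\alg}$ under
the Abel--Jacobi map $\psi$. The natural isogeny
$\rho:J^k_W(X)\to J^k_a(X)$ has kernel $T^{2k-1,k-1}(X)$.

\begin{thm}[Walker \cite{walker}; see also \cite{suzuki-fact,acmv}]
\label{thm:W}
There is a surjective regular homomorphism
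$\psi_W:CH^k(X)_{\alg}\to J^k_W(X)$ such that $\psi=\rho\circ\psi_W$.
\end{thm}

\subsection{Algebraic multiples of the minimal classes}
For $0\le c\le g$, let $m_c(g)$ be the least positive integer $m$ such
that $m\theta_c$ is algebraic on a very general ppav of dimension $g$.
Then $m_c(g)$ divides $c!$, and $m_g(g)=1$. A general ppav of dimension
$4$ or $5$ is a Prym variety, so it contains a curve of class
$2\theta_{g-1}$. Hence $m_3(4)$ and $m_4(5)$ divide $2$.

\begin{thm}[Engel--Schreieder {\cite[Theorem 1.1]{es}}]\label{thm:ES}
If $1\le c<g$, then every prime $p\le(c+1)/2$ divides $m_c(g)$.
\end{thm}

We shall use this in the following form, which for $p=2$ is proved in
\cite{egfs}.

\begin{lem}\label{lem:primes}
If $c<g$, then every prime $p\le\min(c,g/2)$ divides $m_c(g)$.
\end{lem}

\begin{proof}
For $c\ge2p-1$ this is Theorem \ref{thm:ES}. Otherwise $p\le c<2p-1<g$,
and the class
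\[
\theta^{2p-1-c}\cdot m_c(g)\,\theta_c
=m_c(g)\,\frac{(2p-1)!}{c!}\,\theta_{2p-1}
\]
is algebraic. By the theorem, $p$ divides the coefficient on the right.
It does not divide $(2p-1)!/c!$, because $c\ge p$.
\end{proof}

\section{Coniveau specializes}\label{sec:spec}

We prove two specialization statements, one for smooth families and one
for a nodal degeneration. Both rest on the following observation. If $Z$
is a closed algebraic subset of a projective variety $X$, then
$X\setminus Z$ deformation retracts onto a compact subset $K$, since the
pair $(X,Z)$ can be triangulated. A class therefore vanishes on
$X\setminus Z$ as soon as it vanishes on $K$, and $K$ stays disjoint from
$Z$ when $Z$ is moved a little.

\subsection{Families of supports}\label{subsec:strata}
Let $\mathcal X\to S$ be a flat projective morphism of relative dimension
$d$, with $S$ smooth, connected and quasi-projective. Assume that it is
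smooth over a dense open set $S^\circ$. Fix $c$, and let $\mathcal H$ be
the part of the relative Hilbert scheme which parametrizes subschemes of
dimension at most $d-c$. It is a countable disjoint union of schemes
projective over $S$. For $t\in\mathcal H$ we write $X_t$ for the
corresponding fibre and $Z_t\subset X_t$ for the corresponding subscheme.

Any morphism of complex varieties is a locally trivial topological
fibration over a dense open subset of the target \cite[5.1]{verdier}. By
noetherian induction, the part of $\mathcal H$ over $S^\circ$ is thus a
countable disjoint union of smooth irreducible locally closed subvarieties
$R$, over each of which the complements $X_t\setminus Z_t$ form a locally
trivial fibration. We call these subvarieties \emph{strata}. On a stratum
the groups
\begin{equation}\label{eq:ker}
\ker\big(H^n(X_t)\to H^n(X_t\setminus Z_t)\big)
\end{equation}
form a local subsystem of the local system $H^n(X_t)$. A point
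$s\in S^\circ$ will be called \emph{good} if every stratum having a point
over $s$ dominates $S$. Since there are countably many strata, a very
general point is good.

\subsection{Smooth families}

\begin{prop}\label{prop:smooth}
Suppose that $\mathcal X\to S$ is smooth and that $s$ is good. Then
parallel transport along any path from $s$ to any point $s'\in S$ maps
$N^cH^n(X_s)$ into $N^cH^n(X_{s'})$.
\end{prop}

\begin{proof}
Let $\alpha\in N^cH^n(X_s)$. It vanishes outside $Z_t$ for some
$t\in\mathcal H$ over $s$, and the stratum $R$ of $t$ dominates $S$. Let
$R'$ be the normalization of the closure of $R$ in $\mathcal H$. It
contains $R$ and is proper over $S$.

Choose a point $\tilde s$ over $s$ in the universal cover $\tilde S$ of
$S$, and extend $\alpha$ to a flat section on $\tilde S$. Let $\tilde R$
be the connected component of $R'\times_S\tilde S$ which contains
$(t,\tilde s)$. It is a covering space of $R'$, and it is proper over
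$\tilde S$. Its image in $\tilde S$ is an analytic subset with non-empty
interior, hence it is all of $\tilde S$. So it is enough to show that
$\alpha$ vanishes on $X_u\setminus Z_u$ for every $u\in\tilde R$.

The inverse image of $R$ in $\tilde R$ is dense and connected, because it
is the complement of a proper analytic subset in a connected normal space.
As \eqref{eq:ker} is a local system there, the assertion holds at all its
points. Now let $u_0\in\tilde R$ be arbitrary, and let $K$ be a compact
deformation retract of $X_{u_0}\setminus Z_{u_0}$. Trivialize the family
$X_u$ topologically near $u_0$. The universal subscheme is closed, so $K$
is disjoint from $Z_u$ for all $u$ close to $u_0$. Taking such a $u$ over
$R$ we get $\alpha|_K=0$, and therefore $\alpha$ vanishes on
$X_{u_0}\setminus Z_{u_0}$.
\end{proof}

\begin{cor}\label{cor:all}
Let $A$ be a very general ppav and let $A'$ be any ppav of the same
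dimension. Any ring isomorphism $H^*(A)\to H^*(A')$ which takes a
symplectic basis to a symplectic basis maps $N^cH^n(A)$ into
$N^cH^n(A')$. In particular $N^cH^n(A)$ is stable under $Sp(2g,\Z)$.
\end{cor}

\begin{proof}
Apply the proposition to the universal family over the connected moduli
space of ppavs with a symplectic level $3$ structure. Its universal cover
is the Siegel space, which parametrizes all ppavs together with a
symplectic basis.
\end{proof}

\subsection{A nodal degeneration}
The next statement is the integral form of Gabber's argument mentioned in
the introduction.

\begin{prop}\label{prop:nodal}
Let $Y$ be a smooth projective variety and let $\alpha\in H^n(Y)$. Suppose
that $\alpha\times\chi\in N^cH^{n+1}(Y\times E)$ for every elliptic curve
$E$ and every $\chi\in H^1(E)$. Then $\alpha\in N^cH^n(Y)$.
\end{prop}

\begin{proof}
Consider the family of plane cubics $E_b:y^2=x^3+x^2+b$ over
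$S=\mathbb A^1$. The fibre $E_0$ is irreducible with one node. We identify
its smooth locus with $\C^*$, with coordinate $z$. We apply
\S\ref{subsec:strata} to the family $Y\times E_b$.

Take a good point $b$. Since $H^1(E_b)$ is finitely generated, there is a
single closed subset of codimension at least $c$ outside which the whole
group $\alpha\times H^1(E_b)$ vanishes. Let $R$ be the stratum of this
subset. For $t\in\mathcal H$ write $b(t)$ for its image in $S$. The groups
$\alpha\times H^1(E_{b(t)})$ form a local system on $R$, so
\begin{equation}\label{eq:van}
\alpha\times H^1(E_{b(t)})\ \text{ vanishes outside } Z_t
\text{ for all } t\in R.
\end{equation}
The closure $\overline R$ is proper and dominant over $S$. It therefore
contains a point $t_0$ with $b(t_0)=0$.

Let $Z'$ be the closure of $Z_{t_0}\cap(Y\times\C^*)$ in $Y\times\C$, and
let $W\subset Y$ be its fibre over $z=0$. The components of $Z'$ have
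dimension at most $\dim Y+1-c$, and none of them lies in $Y\times\{0\}$.
Hence $W$ has codimension at least $c$ in $Y$. We claim that $\alpha$
vanishes on $Y\setminus W$.

Let $K$ be a compact deformation retract of $Y\setminus W$. For small
$\varepsilon>0$ the set $K\times\{|z|=\varepsilon\}$ is disjoint from
$Z'$, hence from $Z_{t_0}$. The family of cubics is a submersion along the
circle $|z|=\varepsilon$. So this circle moves in a continuous family of
embedded circles $\delta_b\subset E_b$, for $b$ near $0$. By compactness
$K\times\delta_{b(t)}$ is disjoint from $Z_t$ for all $t\in\overline R$
close to $t_0$. Choose such a $t$ in $R$.

The circle $\delta_{b(t)}$ is a vanishing cycle for the node. It does not
separate $E_{b(t)}$, because $E_0$ is irreducible. Hence some
$\chi\in H^1(E_{b(t)})$ restricts to a generator of
$H^1(\delta_{b(t)})$. By \eqref{eq:van} the class $\alpha\times\chi$
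vanishes on $K\times\delta_{b(t)}$. The K\"unneth formula gives
$\alpha|_K=0$, which proves the claim.
\end{proof}

\section{The integral coniveau filtration of an abelian variety}

In this section $(A,\Theta)$ is a very general ppav of dimension $g$. We
first recall the rational filtration. We then produce torsion in
$H^n(A)/N^c$ by means of the previous section, and finally treat the one
case to which that method does not apply.

\subsection{The rational filtration}
The following lemma is well known.

\begin{lem}\label{lem:rational}
$N^cH^n(A,\Q)=\theta^cH^{n-2c}(A,\Q)$.
\end{lem}

\begin{proof}
The right side is clearly contained in the left. In the Lefschetz
decomposition $H^n(A,\Q)=\bigoplus_j\theta^jP^{n-2j}$, the non-zero
summands are irreducible and pairwise non-isomorphic representations of
$Sp(2g,\Z)$. By Corollary \ref{cor:all}, $N^cH^n(A,\Q)$ is a sum of some
of them. A non-zero summand $\theta^jP^{n-2j}$ has a non-zero part of
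Hodge type $(n-j,j)$, so it can occur only if $j\ge c$.
\end{proof}

\subsection{Classes which lose coniveau}
Fix a symplectic basis of $H^1(A)$. If $c+r\le g$, the class
$\theta_c\,e_1\cdots e_r$ defines an element of $T^{2c+r,c}(A)$, since
its product with $c!$ is a multiple of $\theta^c$.

\begin{prop}\label{prop:order}
The order of $\theta_c\,e_1\cdots e_r$ in $T^{2c+r,c}(A)$ is a multiple of
$m_c(g-r)$ and a divisor of $m_c(g)$.
\end{prop}

\begin{proof}
The second assertion holds because $m_c(g)\theta_c$ is algebraic. Let $m$
be the order in question. We prove the following statement by induction on
$j$, for $0\le j\le r$.

\smallskip
$(*_j)$ \emph{For every ppav $B$ of dimension $g-j$ and every symplectic
basis of $H^1(B)$, the class $m\,\theta_c\,e_1\cdots e_{r-j}$ has coniveau
at least $c$ on $B$.}
\smallskip

Corollary \ref{cor:all} gives $(*_0)$. Assume $(*_j)$ with $j<r$. Let $B$
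be a ppav of dimension $g-j-1$ with a symplectic basis, and let $E$ be any
elliptic curve. Give $B\times E$ the product polarization
$\theta_B+\theta_E$. A primitive class $\chi\in H^1(E)$ belongs to a
symplectic basis of $H^1(E)$. So $e_1,\dots,e_{r-j-1},\chi$ can be taken
as the first $r-j$ of the vectors $e_i$ in a symplectic basis of
$H^1(B\times E)$. Since $\theta_E\chi=0$, we have
\[
m\,\frac{(\theta_B+\theta_E)^c}{c!}\,e_1\cdots e_{r-j-1}\,\chi
=\Big(m\,\frac{\theta_B^c}{c!}\,e_1\cdots e_{r-j-1}\Big)\times\chi .
\]
This class has coniveau at least $c$ by $(*_j)$. By linearity the same is
true for every $\chi\in H^1(E)$. Proposition \ref{prop:nodal} now gives
$(*_{j+1})$.

Statement $(*_r)$ says that $m\theta_c$ is algebraic on every ppav of
dimension $g-r$. Hence $m_c(g-r)$ divides $m$.
\end{proof}

\subsection{The theta divisor}
For $c=2$ and $r=g-3$ the lower bound just obtained is $m_2(3)=1$. We show
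that in this case one should expect no torsion at all.

Let $g\ge3$. As $A$ is very general, $\Theta$ is smooth. Let
$i:\Theta\to A$ be the inclusion. Since $A\setminus\Theta$ is affine, the
Gysin map
\begin{equation}\label{eq:gysin}
i_*:H^{g-1}(\Theta)\longrightarrow H^{g+1}(A)
\end{equation}
is surjective with integer coefficients. Let
$\mathbb K\subset H^{g-1}(\Theta,\Q)$ be its rational kernel, the
\emph{primal cohomology} of $\Theta$. The sequence
$0\to\mathcal O_A\to\mathcal O_A(\Theta)\to\omega_\Theta\to0$ gives
$h^{g-1,0}(\Theta)=g=h^{g,1}(A)$. Thus $\mathbb K$ has no part of type
$(g-1,0)$, and the generalized Hodge conjecture predicts that
\begin{equation}\label{eq:ghc}
\mathbb K\subset N^1H^{g-1}(\Theta,\Q).
\end{equation}
For $g=3$ this follows from the Lefschetz theorem on $(1,1)$-classes. For
a general ppav it was proved by Izadi and van Straten \cite{ivs} when
$g=4$, and by Izadi, Tam\'as and Wang \cite{itw} when $g=5$.

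\begin{prop}\label{prop:theta}
If \eqref{eq:ghc} holds, then $T^{g+1,2}(A)=0$.
\end{prop}

\begin{proof}
Let $x\in H^{g+1}(A)$ be torsion modulo $N^2$. By Lemma
\ref{lem:rational}, $x=\theta^2y$ with $y\in H^{g-3}(A,\Q)$. Since
\eqref{eq:gysin} is onto, $x=i_*\xi$ for an integral class $\xi$. We also
have $x=i_*i^*(\theta y)$, so $\xi-i^*(\theta y)$ lies in $\mathbb K$. The
class $i^*(\theta y)$ is a multiple of a divisor class on $\Theta$.
Together with \eqref{eq:ghc}, this shows that the rational image of $\xi$
lies in $N^1H^{g-1}(\Theta,\Q)$. But $T^{g-1,1}(\Theta)=0$ by Lemma
\ref{lem:trivial}. Hence $\xi\in N^1H^{g-1}(\Theta)$, and
$x=i_*\xi\in N^2H^{g+1}(A)$.
\end{proof}

\subsection{Torsion in the quotients by the coniveau filtration}
We can now put the cases together. For $n<2c$ we have $N^cH^n(A)=0$, and
so $T^{n,c}(A)=0$.

\begin{thm}\label{thm:coniveau}
Let $A$ be a very general ppav of dimension $g$, and let $n=2c+r$ with
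$c,r\ge0$.
\begin{enumerate}
\item If $c\le1$ or $c+r\ge g$, then $T^{n,c}(A)=0$.
\item If $c\ge2$, $c+r<g$ and $(n,c)\ne(g+1,2)$, then
$T^{n,c}(A)\ne0$. It contains an element whose order is divisible by every
prime $p\le\min(c,(g-r)/2)$.
\item $T^{g+1,2}(A)=0$ for $g\le5$, and for every $g$ for which
\eqref{eq:ghc} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Lemma \ref{lem:trivial}. In (2), the divisibility follows from
Proposition \ref{prop:order} and Lemma \ref{lem:primes}, since $c<g-r$.
We have $g-r\ge c+1\ge3$, and $g-r=3$ only if $(n,c)=(g+1,2)$. So
$g-r\ge4$ and the prime $2$ always occurs. Part (3) is Proposition
\ref{prop:theta} together with the known cases of \eqref{eq:ghc}; for
$g\le2$ it falls in the range $n<2c$.
\end{proof}

\section{Torsion cycles and the Abel--Jacobi map}

We now take $n=2k-1$ and $c=k-1$. Here the action of $Sp(2g,\Z)$ leaves
only one integer to be determined. As before $A$ is very general, of
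dimension $g\ge2$, and $1\le k\le g$.

\subsection{Walker's isogeny}

\begin{lem}\label{lem:w}
There is a positive integer $w_k(g)$ such that
\[
N^{k-1}H^{2k-1}(A)=w_k(g)\,\theta_{k-1}H^1(A).
\]
Cup products with $w_k(g)\theta_{k-1}$ and with $\theta_{k-1}$ identify
$\Pic^0(A)$ with $J^k_W(A)$ and with $J^k_a(A)$ respectively. Under these
identifications $\rho$ is multiplication by $w_k(g)$.
\end{lem}

\begin{proof}
The class $\theta_{k-1}$ is the sum of the products $\prod_{i\in I}e_if_i$
over the subsets $I$ with $k-1$ elements. Since $k-1<g$, each of the $2g$
classes $\theta_{k-1}e_j$, $\theta_{k-1}f_j$ is a non-empty sum of
monomials with coefficients $\pm1$. No monomial occurs in two of them.
Hence cup product with $\theta_{k-1}$ embeds $H^1(A)$ as a direct summand
of the group $H^{2k-1}(A)$.

By Lemma \ref{lem:rational}, $N^{k-1}H^{2k-1}(A)$ has finite index in this
summand, and by Corollary \ref{cor:all} it is stable under $Sp(2g,\Z)$.
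This group is transitive on the primitive vectors of $H^1(A)$, so every
non-zero stable subgroup has the form $wH^1(A)$. The integer $w$ is the
same for all very general $A$, again by Corollary \ref{cor:all}. The
remaining assertions hold because cup product with $\theta_{k-1}$ is a
morphism of Hodge structures.
\end{proof}

\begin{lem}\label{lem:bounds}
$w_k(g)$ is a multiple of $m_{k-1}(g-1)$, and it divides both
$m_{k-1}(g)$ and $m_k(g)$.
\end{lem}

\begin{proof}
The integer $w_k(g)$ is the order of $\theta_{k-1}e_1$ in
$T^{2k-1,k-1}(A)$. Proposition \ref{prop:order} therefore gives everything
except the statement about $m_k(g)$.

Let $Z$ be a cycle of class $m_k(g)\theta_k$. Let $C\subset A$ be a smooth
curve cut out by very ample divisors, so that $H_1(C)\to H_1(A)$ is onto.
For $h\in H_1(A)$, the Pontryagin product $[Z]*h$ is then represented by a
topological cycle inside $|Z|+C$, a closed algebraic set of codimension at
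least $k-1$. Its Poincar\'e dual thus lies in $N^{k-1}H^{2k-1}(A)$. Under
Poincar\'e duality, Pontryagin product with $h$ is, up to sign, the
contraction $\iota_h$. So this dual class is
\[
\pm\, m_k(g)\,\iota_h\theta_k=\pm\, m_k(g)\,\theta_{k-1}\,\iota_h\theta .
\]
As the polarization is principal, $\iota_h\theta$ runs through all of
$H^1(A)$.
\end{proof}

\begin{thm}\label{thm:walker}
Let $A$ be a very general ppav of dimension $g\ge2$, and let
$1\le k\le g$. Walker's isogeny $J^k_W(A)\to J^k_a(A)$ is an isomorphism
if and only if $k\in\{1,2,g\}$ or $g\le4$. Its kernel is
$(\Z/w_k(g))^{2g}$, and:
\begin{enumerate}
\item $w_k(g)$ divides $(k-1)!$;
\item if $k<g$, every prime $p\le\min(k-1,(g-1)/2)$ divides $w_k(g)$;
\item $w_3(g)=2$ for $g\ge5$, $w_4(5)=2$, and $w_4(g)=6$ for $g\ge7$.
\end{enumerate}
\end{thm}

\begin{proof}
The kernel is given by Lemma \ref{lem:w}. Parts (1) and (2) follow from
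Lemmas \ref{lem:bounds} and \ref{lem:primes}. They determine $w_3(g)$ for
$g\ge5$ and $w_4(g)$ for $g\ge7$. The integer $w_4(5)$ is even by (2) and
divides $m_4(5)$, so it equals $2$.

By (1), $w_1(g)=w_2(g)=1$, and $w_g(g)$ divides $m_g(g)=1$. The only other
case with $g\le4$ is $(g,k)=(4,3)$. There the kernel is $T^{5,2}(A)$,
which vanishes by Theorem \ref{thm:coniveau}(3). In all remaining cases
$g\ge5$ and $3\le k\le g-1$, and $w_k(g)$ is even by (2).
\end{proof}

\begin{rem}
On a very general Jacobian the classes $\theta_c$ are all algebraic, by
Poincar\'e's formula. Lemma \ref{lem:rational} holds there with the same
proof, so Walker's isogeny is an isomorphism in every codimension. The
kernel found above is therefore not a topological invariant of $A$.
\end{rem}

\subsection{Cycles which the Abel--Jacobi map does not detect}
We end by translating the theorem into statements about cycles.

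\begin{cor}\label{cor:torsion}
Let $A$ be a very general ppav of dimension $g\ge5$, and let
$3\le k\le g-1$. Let $P\in\Pic^0(A)$ have order exactly $(k-1)!$. Then the
algebraically trivial torsion cycle $\Theta^{k-1}\cdot P$ has Abel--Jacobi
class zero, while its image under $\psi_W$ has order $w_k(g)>1$. In
particular the Abel--Jacobi map on $CH^k(A)_{\alg}$ is not universal among
regular homomorphisms.
\end{cor}

\begin{proof}
The homomorphism $u:\Pic^0(A)\to CH^k(A)_{\alg}$ given by
$u(L)=\Theta^{k-1}\cdot L$ is induced by a cycle on $\Pic^0(A)\times A$.
Hence $\psi\circ u$ and $\psi_W\circ u$ are homomorphisms of abelian
varieties. The first is induced by cup product with
$\theta^{k-1}=(k-1)!\,\theta_{k-1}$. With the identifications of Lemma
\ref{lem:w}, it is multiplication by $(k-1)!$. Since
$\psi=\rho\circ\psi_W$ and the endomorphism ring of $\Pic^0(A)$ is torsion
free, $\psi_W\circ u$ is multiplication by $(k-1)!/w_k(g)$. This gives the
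assertions about $u(P)$. They show that the regular homomorphism $\psi_W$
does not factor through $\psi$.
\end{proof}

When $k=3$ and $g\ge5$, or $k=4$ and $g\ge7$, the proof shows that
$\psi_W\circ u$ is the identity. In these cases intersection with
$\Theta^{k-1}$ embeds $\Pic^0(A)$ as a direct summand of
$CH^k(A)_{\alg}$.

\begin{cor}
Let $A$, $g$ and $k$ be as in Corollary \ref{cor:torsion}. Let $S$ be a
smooth connected projective variety with a base point $s_0$, and let
$\Gamma\in CH^k(S\times A)$. If the map $S\to J^k_a(A)$,
$s\mapsto\psi(\Gamma_s-\Gamma_{s_0})$, is surjective, then each of its
fibres has at least $w_k(g)^{2g}$ connected components. In particular no
cycle on $J^k_a(A)\times A$ induces the identity of $J^k_a(A)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:W} the map lifts to a morphism $S\to J^k_W(A)$. The
image of the lift is closed and of full dimension, so the lift is
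surjective. Each fibre of the original map therefore maps onto a fibre of
$\rho$, which consists of $w_k(g)^{2g}$ points.
\end{proof}

\end{document}
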